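\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ev}{{\bf e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\zab}{\Zzz\langle\av,\bv\rangle}
\newcommand{\zcd}{\Zzz\langle\cv,\dv\rangle}
\newcommand{\rr}{\widetilde{r}}
\newcommand{\ff}{\widetilde{f}}
\newcommand{\Pbar}{\overline{\Psi}}

\begin{document}

\title{Symmetry and the $\cd$-index of balanced digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenborg and Readdy proved that all intervals of a labeled acyclic
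digraph have a $\cd$-index with integer coefficients exactly when,
in each interval, rising and falling paths of each length are
equinumerous, and that it is enough to test even lengths.
We give a short proof of this theorem.
One induction shows that the $\ab$-index is symmetric in $\av$ and $\bv$.
A second shows that it has the form $v + \bv w$ for integer
$\cd$-polynomials $v$ and $w$, and symmetry forces $w = 0$.
No separate argument for integrality is needed.
The proof also yields a division-free recursion for the $\cd$-index
and a version of the theorem modulo any integer.
\end{abstract}

\maketitle

\section{Introduction}

The chains of an Eulerian poset are recorded without redundancy by its
$\cd$-index. This non-commutative polynomial was discovered by Fine.
Bayer and Klapper~\cite{BK} showed that its existence is equivalent to
the linear relations of Bayer and Billera~\cite{BaBi}, and
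Stanley~\cite{St} gave a recursive proof of existence.
See~\cite{Ba} for a survey.

Billera and Brenti~\cite{BiBr} found a non-homogeneous $\cd$-index for
the paths in a Bruhat graph. Their existence proof goes through the peak
algebra and linear relations due to Brenti~\cite{Br2}.
Ehrenborg and Readdy~\cite[Theorem~4.7]{ER} then identified the general
principle: the intervals of a labeled acyclic digraph all have a
$\cd$-index if and only if the digraph is \emph{balanced}, meaning that
each interval has as many rising as falling paths of any given length.
Moreover, only the even lengths have to be examined.

Two proofs appear in~\cite{ER}. The first follows Stanley's.
It derives two recursions for the $\ab$-index $\Psi$ from a coproduct,
adds them, and shows by a parity analysis that $2\Psi$ is a
$\cd$-polynomial. The second uses the Hochschild cohomology computed
in~\cite{ERh}, over a ring in which $2$ is a unit.
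Both must then recover integrality, and do so by a triangularity
argument for a linear order on $\cd$-monomials~\cite[Lemma~3.5]{ER}.

Our proof passes through a fourth equivalent condition: the $\ab$-index
of every interval is unchanged when $\av$ and $\bv$ are exchanged.
We keep the recursion for $\Psi$, which is a telescoping sum.
The only other ingredient is the pair of identities
$$ \av-\bv = \cv - 2\bv , \qquad (\av-\bv)\,\bv = \dv - \bv\cv . $$
These take the place of both the parity lemma~\cite[Lemma~4.5]{ER} and
the triangularity argument. We need no coalgebra and never leave the
integers.

The ingredients have earlier sources.
The recursion is Stanley's~\cite{St}, in the form given for digraphs
in~\cite[Section~4]{ER}. For Bruhat graphs the symmetry of $\Psi$ follows
from Brenti's work~\cite[Proposition~4.4]{Br1}; see also the symmetry
relations of Brenti and Caselli~\cite[Section~3]{BC}.
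The closest work to ours is Karu's~\cite{Ka}. Taking the Billera--Brenti
theorem as known, he uses the two identities above (with $\av$ and $\bv$
exchanged) to write partial sums over Bruhat paths as $v + \av w$, and he
isolates $w$ in such expressions by exchanging the variables;
see~\cite[Sections~2 and~5]{Ka}. Similar expressions occur for
CW posets in~\cite[Lemma~5.1]{MY}. Our contribution is to observe that
this device proves the existence theorem itself, with integrality
included.

Section~\ref{section_graphs} contains the definitions and
Section~\ref{section_cd} the entire proof, which relies on no outside
result. Section~\ref{section_applications} gives two consequences of the
method, and we close with remarks on positivity.

\section{Labeled graphs}
\label{section_graphs}

The setting is that of~\cite{ER}. Throughout, $G$ is an acyclic digraph,
possibly with multiple edges, having finitely many directed paths
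between any two vertices. Write $x < y$ if there is a path of positive
length from $x$ to $y$. The interval $[x,y]$ is the subgraph formed by
all such paths. The edges carry labels from a set $\Lambda$, on which an
arbitrary relation $\sim$ is given.

Let $\av$ and $\bv$ be non-commuting variables. A path $p$ of length
$\ell(p) = n+1$ with successive labels $\lambda_0, \ldots, \lambda_n$ has
the \emph{descent word} $u(p) = u_1 \cdots u_n$, where $u_i = \av$ if
$\lambda_{i-1} \sim \lambda_i$ and $u_i = \bv$ otherwise.
The path is \emph{rising} if $u(p) = \av^n$ and \emph{falling} if
$u(p) = \bv^n$. For $x < y$ define the \emph{$\ab$-index} and the
\emph{rising} and \emph{falling polynomials} by
$$ \Psi_{x,y} = \sum_{p} u(p), \qquad
   \rr_{x,y}(q) = \sum_{p \text{ rising}} q^{\ell(p)-1}, \qquad
   \ff_{x,y}(q) = \sum_{p \text{ falling}} q^{\ell(p)-1}, $$
where $p$ runs over paths from $x$ to $y$. A path of length $0$ counts as
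both rising and falling, so the case $x = y$ may be ignored.

Put
$$ \cv = \av+\bv, \qquad \dv = \av\bv+\bv\av, \qquad \ev = \av-\bv . $$
Let $v \mapsto \overline{v}$ be the ring automorphism of $\zab$ that
exchanges $\av$ and $\bv$; we call it \emph{bar}. It fixes every element
of the subring $\zcd$ and sends $\ev$ to $-\ev$.

\section{The $\cd$-index}
\label{section_cd}

\begin{lemma}
\label{lemma_recursion}
For all $x < y$,
\begin{align}
\Psi_{x,y} & = \rr_{x,y}(\ev)
   + \sum_{x<z<y} \rr_{x,z}(\ev) \, \bv \, \Psi_{z,y} ,
\label{equation_rising} \\
\Pbar_{x,y} & = \ff_{x,y}(\ev)
   + \sum_{x<z<y} \ff_{x,z}(\ev) \, \bv \, \Pbar_{z,y} .
\label{equation_falling}
\end{align}
\end{lemma}
\begin{proof}
Let $p$ be a path from $x$ to $y$ with descent word $u_1 \cdots u_n$.
Put $t_i = u_i - \bv$, which is $\ev$ if $u_i = \av$ and $0$ if
$u_i = \bv$. By telescoping,
$$ u_1 \cdots u_n = t_1 \cdots t_n
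   + \sum_{i=1}^{n} t_1 \cdots t_{i-1} \, \bv \, u_{i+1} \cdots u_n . $$
Sum over $p$. The first term contributes $\rr_{x,y}(\ev)$.
By cutting $p$ after its $i$th edge, the pairs $(p,i)$ correspond
bijectively to the choices of a vertex $x<z<y$, a path $p'$ from $x$ to
$z$ and a path $p''$ from $z$ to $y$. The term indexed by $(p,i)$ is
$\ev^{\ell(p')-1} \, \bv \, u(p'')$ if $p'$ is rising, and $0$ otherwise.
This proves~\eqref{equation_rising}.
Equation~\eqref{equation_falling} is~\eqref{equation_rising} for the
relation $\not\sim$ in place of $\sim$.
\end{proof}

\begin{lemma}
\label{lemma_module}
The additive group $M = \zcd + \bv \, \zcd$ satisfies
$\ev M \subseteq M$.
\end{lemma}
\begin{proof}
Since $\ev = \cv - 2\bv$ and $\ev\bv = \dv - \bv\cv$, we have
\begin{equation}
\ev \, (v + \bv w) = (\cv v + \dv w) - \bv \, (2v + \cv w) .
\label{equation_module}
\end{equation}
\end{proof}

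The equivalence of (i), (ii) and (iii) below is the theorem of Ehrenborg
and Readdy.

\begin{theorem}
\label{theorem_main}
The following conditions on a labeled acyclic digraph $G$ are equivalent.
\begin{itemize}
\item[(i)] For all $x<y$ and all $k$, there are equally many rising and
falling paths of length $k$ from $x$ to $y$.
\item[(ii)] The same holds for all $x<y$ and all even $k$.
\item[(iii)] $\Psi_{x,y} \in \zcd$ for all $x<y$.
\item[(iv)] $\Pbar_{x,y} = \Psi_{x,y}$ for all $x<y$.
\end{itemize}
\end{theorem}
\begin{proof}
Rising and falling paths of length $k$ are counted by the coefficients
of $\av^{k-1}$ and $\bv^{k-1}$ in the $\ab$-index. Hence an interval with
$\Pbar = \Psi$ has $\rr = \ff$. As bar fixes $\zcd$, we obtain
(iii)~$\Rightarrow$~(iv)~$\Rightarrow$~(i)~$\Rightarrow$~(ii).
We prove the two remaining implications by induction on the length of a
longest path from $x$ to $y$. When this length is $1$, the sums in
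Lemma~\ref{lemma_recursion} are empty and the same arguments apply.

(ii)~$\Rightarrow$~(iv).
For $x<z<y$, induction gives $\Pbar_{z,y} = \Psi_{z,y}$ and
$\Pbar_{x,z} = \Psi_{x,z}$, and hence $\rr_{x,z} = \ff_{x,z}$.
So the sums in~\eqref{equation_rising} and~\eqref{equation_falling} agree,
and
\begin{equation}
\Psi_{x,y} - \Pbar_{x,y} = \rr_{x,y}(\ev) - \ff_{x,y}(\ev) .
\label{equation_difference}
\end{equation}
Bar negates the left side. By (ii) the right side contains only even
powers of $\ev$, so bar fixes it. Both sides are therefore zero.

(iv)~$\Rightarrow$~(iii).
The group $M$ contains $1$, and by induction it contains
$\bv \, \Psi_{z,y}$ for $x<z<y$. By~\eqref{equation_rising} and
Lemma~\ref{lemma_module} it contains $\Psi_{x,y}$, say
$\Psi_{x,y} = v + \bv w$ with $v,w \in \zcd$. Then
$\Pbar_{x,y} = v + \av w$, so (iv) gives $\av w = \bv w$.
Comparing first letters shows that $w = 0$.
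\end{proof}

\begin{remark}
It matters that (iv) is imposed on every interval. The polynomial
$\av^3 + \bv^3$ is fixed by bar but does not lie in $\zcd$.
\end{remark}

\begin{remark}
For a graded poset with rank function $\rho$ and M\"obius function $\mu$,
the usual $\ab$-index satisfies~\eqref{equation_rising}
and~\eqref{equation_falling} with
$$ \rr_{x,y}(q) = q^{\rho(x,y)-1}, \qquad
   \ff_{x,y}(q) = (-1)^{\rho(x,y)} \mu(x,y) \, q^{\rho(x,y)-1} ; $$
see~\cite[Section~4]{ER}. These agree when the poset is Eulerian, so the
same two inductions produce the classical $\cd$-index together with its
integrality.
\end{remark}

\section{Application to recursions and congruences}
\label{section_applications}

The proof computes the $\cd$-index without division and without
expanding in $\av$ and $\bv$. Let
$$ N = \begin{pmatrix} \cv & \dv \\ -2 & -\cv \end{pmatrix} . $$

\begin{corollary}
\label{corollary_recursion}
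If $G$ is balanced and $x<y$, then
$$ \begin{pmatrix} \Psi_{x,y} \\ 0 \end{pmatrix}
   = \rr_{x,y}(N) \begin{pmatrix} 1 \\ 0 \end{pmatrix}
   + \sum_{x<z<y} \rr_{x,z}(N)
       \begin{pmatrix} 0 \\ \Psi_{z,y} \end{pmatrix} . $$
\end{corollary}
\begin{proof}
Let a column with entries $v,w \in \zcd$ represent $v + \bv w$.
By~\eqref{equation_module}, the matrix $N$ represents left multiplication
by $\ev$. Thus by~\eqref{equation_rising} the right side represents
$\Psi_{x,y}$. Its lower entry vanishes by the last step in the proof of
Theorem~\ref{theorem_main}.
\end{proof}

\begin{example}
For the Boolean algebra $B_3$ with its usual labeling, the top element,
the three atoms and the three coatoms contribute
$$ N^2 \begin{pmatrix} 1 \\ 0 \end{pmatrix}
   + 3 \begin{pmatrix} 0 \\ \cv \end{pmatrix}
   + 3N \begin{pmatrix} 0 \\ 1 \end{pmatrix}
   = \begin{pmatrix} \cv^2 - 2\dv \\ 0 \end{pmatrix}
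   + \begin{pmatrix} 0 \\ 3\cv \end{pmatrix}
   + \begin{pmatrix} 3\dv \\ -3\cv \end{pmatrix}
   = \begin{pmatrix} \cv^2 + \dv \\ 0 \end{pmatrix} . $$
\end{example}

The proof also survives reduction modulo an integer, even when $2$ is
not invertible.

\begin{corollary}
\label{corollary_congruence}
Let $m \geq 2$. Conditions {\rm (i)}, {\rm (iii)} and {\rm (iv)} of
Theorem~\ref{theorem_main} remain equivalent when all path counts and
coefficients are taken in $\Zzz/m\Zzz$. If $m$ is odd, they are also
equivalent to {\rm (ii)}.
\end{corollary}
\begin{proof}
The only step that uses a special property of $\Zzz$ is the one
following~\eqref{equation_difference}, where a polynomial equal to its
own negative is declared zero. This is valid modulo an odd $m$.
Under (i) the step is unnecessary, since the right side
of~\eqref{equation_difference} is already zero.
\end{proof}

\begin{example}
Condition (ii) does not suffice for any even modulus $m = 2s$.
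Take one edge from $x$ to $z$ labeled $2$, then $s$ edges labeled $1$ and
$s$ edges labeled $3$ from $z$ to $z'$, and one edge from $z'$ to $y$
labeled $4$. Let $\sim$ be the usual order. Then
$$ \Psi_{x,z'} = s(\av+\bv), \qquad \Psi_{z,y} = 2s\,\av, \qquad
   \Psi_{x,y} = s(\av\av + \bv\av) . $$
Modulo $m$, condition (ii) holds, while (i) fails for $[x,y]$.
\end{example}

\section{Concluding remarks}

Billera and Brenti~\cite{BiBr} conjectured that the $\cd$-index of a
Bruhat graph has non-negative coefficients, and Ehrenborg and
Readdy~\cite{ER} extended the conjecture to balanced digraphs whose
labels are linearly ordered. Our argument does not address these
conjectures: the matrix $N$ has negative entries, and we use no property
of the relation $\sim$. For Bruhat graphs, Karu~\cite[Section~5]{Ka}
shows that non-negativity would follow from non-negativity of the
polynomial $w$ in his partial sums $v + \av w$. Can the terms in
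Corollary~\ref{corollary_recursion} be grouped, for a linear order, so
that the negative ones visibly cancel?

\end{document}
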